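\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\proofend}{\hfill $\blacksquare$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Heights along additive orbits]{Heights and degrees along the orbits of \\ additive polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an additive polynomial self-map of $\Ga^d$ over a global function field of characteristic $p$. Let $P$ be a point whose orbit is dense in an invariant subvariety $Z$, and let $\lambda$ be an arbitrary non-constant rational function on $Z$. We prove that $\deg(\lambda\circ F^n)\asymp\delta_\lambda^n$ with $\delta_\lambda$ a rational power of $p$, and that $h(\lambda(F^nP))\gg\deg(\lambda\circ F^n)$ for all $n$ outside a set of arbitrarily small density. In particular the arithmetic degree $\alpha_\lambda(P)$ equals $\delta_\lambda$. Dimitrov had shown, for additive $\lambda$, that $\delta_\lambda>1$ implies $\alpha_\lambda(P)>1$.

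This decides Dimitrov's refinement of Silverman's conjecture. The refinement is true for additive $\lambda$, and it is true for all rational $\lambda$ exactly when the orbit is Zariski-dense in $\Ga^d$. We also obtain a lower bound for $h(F^nP)$ that is uniform in $n$ and $P$, with the best possible exponent for integral points.
\end{abstract}

\maketitle

\section{Introduction}

Silverman~\cite{silverman}, and more generally Kawaguchi and Silverman~\cite{ks}, conjectured that the height along a Zariski-dense orbit grows at the same exponential rate as the degree of the iterates. For additive polynomial mappings over a global function field $K$ of characteristic $p$, Dimitrov proposed a finer statement, which follows a single rational function along the orbit. Call a point \emph{special} for $F$ if it is the sum of a preperiodic point and a point of a proper connected $F$-stable algebraic subgroup.

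\begin{conj}[Dimitrov {\cite[Conj.~2]{dimitrov}}] \label{conj}
Let $F$ be an additive polynomial self-map of $\mathbb{G}_{a/K}^d$, let $P\in\Ga^d(K)$ be non-special, and let $\lambda$ be a non-constant rational function defined along the orbit of $P$. Put
\begin{align*}
\delta&:=\lim\,(\deg F^n)^{1/n}, & \alpha(P)&:=\limsup h(F^nP)^{1/n},\\
\delta_\lambda&:=\limsup\,(\deg\lambda\circ F^n)^{1/n}, & \alpha_\lambda(P)&:=\limsup h(\lambda(F^nP))^{1/n}.
\end{align*}
Then:
\begin{itemize}
\item[(i)] $\delta$ and $\delta_\lambda$ are rational powers of $p$;
\item[(ii)] $h(\lambda(F^nP))$ is not $o(\deg(\lambda\circ F^n))$;
\item[(iii)] $\alpha(P)=\delta$ and $\alpha_\lambda(P)=\delta_\lambda$.
\end{itemize}
\end{conj}

The main theorem of~\cite{dimitrov} is the implication $\delta_\lambda>1\Rightarrow\alpha_\lambda(P)>1$ for \emph{additive} $\lambda$. Here we determine the order of growth of $h(\lambda(F^nP))$ for every rational function $\lambda$ with unbounded degrees, along every orbit.

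\subsection{Notation} \label{notat}
Let $k:=\bar K$. We write $h$ for the affine logarithmic Weil height over $k$, normalized relative to $K$, and $h^+:=1+h$. The \emph{density} of a set of integers means its upper Banach density, the upper limit of its proportion in long intervals.

Subvarieties and subgroups are closed and reduced, and are defined over $k$ unless another field is indicated. A \emph{vector group} is a group $G\cong\Ga^d$. Its quotients and connected subgroups are vector groups, and the latter are direct factors. The additive polynomials on $G$ form the module $M=k\{\tau\}^d$ of row vectors, where $\tau$ is the $p$-th power map. An endomorphism $F$ is a matrix over $k\{\tau\}$, acting on $M$ by $\ell\mapsto\ell F=\ell\circ F$. We write $\deg_\tau$ and $\ord_\tau$ for the largest and smallest exponent of $\tau$ in a vector or a matrix. When $F$ is understood, $\delta(G)$ denotes its dynamic degree on $G$, with $\delta(0):=1$.

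The \emph{degree} of an element of a finitely generated field $L/k$ is the degree of its polar divisor on a fixed normal projective model. The degree of a tuple is the sum of the degrees of its entries. This is the Weil height of the function field $L/k$, so it extends to $\bar L$ and vanishes only on $k$. On $L$ it changes by a bounded factor if we change the model or compute in a larger finitely generated field. In particular, $\deg\sigma f\asymp\deg f$ on $L$ for any fixed $k$-endomorphism $\sigma$ of $L$.

\subsection{Special points} \label{special}
The preperiodic points of $F$ are the points killed by $b(F)$ for some non-zero $b\in\F_p[t]$. A point $P$ is special if and only if some such $b(F)$ maps it into a proper connected stable subgroup $H$. For the less obvious direction, note that $b(F)$ is surjective on $b(F)^dH$, so that $b(F)^{d+1}(P-P')=0$ for some $P'\in H$.

Thus $P$ is non-special if and only if $\F_p[F]P$ is Zariski-dense, that is, if and only if no non-zero additive polynomial vanishes on its orbit. In that case $F$ is surjective.

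\subsection{The main results}
After finitely many of its points are discarded, any orbit splits into finitely many orbits of an iterate $F^m$, each dense in an irreducible subvariety on which $F^m$ is dominant. The following theorem therefore applies to every point.

\begin{thm} \label{main}
Let $F$ be an additive polynomial self-map of $\Ga^d$ over $k$, let $Z$ be an irreducible subvariety such that $F(Z)$ is a dense subset of $Z$, and let $\lambda\in k(Z)$ be non-constant. Degrees are taken in $k(Z)$.
\begin{itemize}
\item[(a)] We have $\deg(\lambda\circ F^n)\asymp\delta_\lambda^n$, where $\delta_\lambda=p^{a/b}$ for some integers $a\ge0$ and $1\le b\le d$.
\item[(b)] Suppose the orbit of $P\in Z(k)$ is dense in $Z$. For every $\varepsilon>0$ there is a $c>0$ such that
\begin{equation} \label{mainineq}
h(\lambda(F^nP))\ \ge\ c\,\deg(\lambda\circ F^n)
\end{equation}
for all $n$ outside a set of density at most $\varepsilon$. In the other direction, $h(\lambda(F^nP))\ll\sum_{j=0}^n\delta_\lambda^j$ whenever the value is defined. In particular, $\alpha_\lambda(P)=\delta_\lambda$.
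\end{itemize}
\end{thm}

When $\delta_\lambda>1$ the two bounds in (b) have the same order. The dependence of $c$ on $\varepsilon$ is unavoidable, even for additive $\lambda$ (see~\ref{exceptional}). For the height of the whole point there are no exceptional $n$, and we can also control the dependence on $P$.

\begin{thm} \label{uniform}
Let $F$ be an additive polynomial self-map of $\mathbb{G}_{a/K}^d$ with $\delta>1$. There are $c,\kappa>0$ such that
$$
h^+(F^nP)\ \ge\ c\,h^+(P)^{-\kappa}\,\delta^n
$$
for all non-special $P\in\Ga^d(K)$ and all $n\ge0$. If $P$ is required to be integral at a given place at which $F$ is integral, then any $\kappa>d-1$ is admissible.
\end{thm}

The threshold $d-1$ cannot be lowered (see~\ref{exponent}). We can now say how much of Conjecture~\ref{conj} is true.

\begin{corol} \label{verdict}
\leavevmode
\begin{itemize}
\item[(1)] Part (i) is true.
\item[(2)] Parts (ii) and (iii) are true for additive $\lambda$. More precisely,
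$\max_{0\le i<d}h(\lambda(F^{n+i}P))\gg\deg(\lambda\circ F^n)$ for all large $n$.
\item[(3)] For a non-special $P$, parts (ii) and (iii) hold for all rational $\lambda$ if and only if the orbit of $P$ is Zariski-dense. Both parts are false in general.
\item[(4)] Suppose there is no non-zero $\ell\in M$ for which $\deg(\ell F^n)$ is bounded, or for which $\ell F^m=\tau^s\ell$ with $m,s\ge1$. This holds for all abelian $t$-modules of generic characteristic in the sense of Anderson~\cite{anderson}. Then (ii) and (iii) hold for all rational $\lambda$, provided $P$ is non-special for every iterate of $F$.
\end{itemize}
\end{corol}

\subsection{Earlier work and the method}
Upper bounds for the growth of heights are known in great generality; see Hu and Song~\cite{husong}, and Zhou~\cite{zhou} for positive characteristic. When the leading matrix of $F$ is invertible, the lower bound for $h(F^nP)$ comes from the canonical height of Denis~\cite{denis}. For general additive maps the best lower bound we know of is the one in~\cite{dimitrov}. The existence of dense orbits, for $F$ defined over a finite field, is studied by Ghioca and Saleh~\cite{gs}. Newton polygons over $k((\tau^{-1}))$, which govern the growth of degrees, were applied to $t$-modules by Maurischat~\cite{maurischat}; see also~\cite{cm}.

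The proof of Theorem~\ref{uniform} keeps Dimitrov's principle: high vanishing at the origin is played against the height of points that are $v$-adically close to the origin. We use only additive auxiliary functions, and an interpolation determinant in the manner of Laurent~\cite{laurent} takes the place of Siegel's lemma. The zero estimate is modelled on that of Yu~\cite{yu}, but it is measured against the highest order of vanishing available in the auxiliary space. This is what makes the outcome sharp.

A non-additive $\lambda$ gives no information at sums of points of the orbit, so it cannot be treated in this way. We show instead that a counterexample to~\eqref{mainineq} produces an invariant field of functions of small height, and that this field contains a \emph{new} additive dynamical system, to which Theorem~\ref{uniform} applies. For this we need an analog for vector groups (Proposition~\ref{split}) of the theorem of Pink and Roessler~\cite{pr} on semiabelian varieties. The idea of splitting a formal germ by Frobenius slopes is theirs. Closely related statements are known in model theory as the canonical base property~\cite{pz,chatzidakis}, and our separation of the slopes is in the spirit of Chai~\cite{chai}. We give a direct proof of the form that we need.

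\subsection{Further problems}
Our proof does not give an effective value for the constant $c$ in~\eqref{mainineq}. We also do not know whether the integrality condition can be dropped from the last assertion of Theorem~\ref{uniform}.

\section{Estimates for the iterates $F^n$} \label{estimates}

In sections~\ref{estimates} to~\ref{subvar}, $F$ is a surjective endomorphism of a vector group $G=\Ga^d$. Its matrix is then invertible over each of the skew fields $k((\tau^{-1}))$ and $k((\tau))$.

\subsection{Degrees}

\begin{lemma} \label{degrees}
For every non-zero $\ell\in M$ there is a rational number $\mu\ge0$, of denominator at most $d$, with $\deg_\tau\ell F^n=\mu n+O(1)$. Consequently $\log_p\delta$ is such a number, and $\delta^n\le\deg F^n\ll\delta^n$.
\end{lemma}

\begin{proof}
Let $D:=k((\tau^{-1}))$, and let a central variable $t$ act on $D^d$ through $F$. Let $f=t^e-\sum_{i<e}a_it^i\in D[t]$ be of least degree with $f\ell=0$. Then $e\le d$ and $a_0\ne0$. Put $\mu:=\max_i(\deg_\tau a_i)/(e-i)$, and give the term $ct^i$ the weight $\deg_\tau c+i\mu$. Then $f$ has at least two terms of top weight.

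Divide: $t^n=gf+R$ with $\deg_tR<e$. No step of the division raises the weight, so the terms of $R$ have weight at most $n\mu$. In a product, the least exponents of $t$ among the terms of top weight add up, and so do the greatest. Hence $gf$ cannot have exactly one term of top weight, and $R$ must have a term of weight exactly $n\mu$. Since $\ell F^n=R\ell$ and $\ell,\ldots,\ell F^{e-1}$ are independent over $D$, we get $\deg_\tau\ell F^n=\mu n+O(1)$. This forces $\mu\ge0$.

Apply this to the coordinates. The inequality $\delta^n\le\deg F^n$ follows from submultiplicativity.
\end{proof}

\subsection{Coefficients and heights}
Enlarge $K$ so that $F$ is defined over it. Let $|\cdot|_v$ be the normalized absolute values of $K$, extended to vectors and matrices by the maximum. Write $F^n=\sum_bA_{n,b}\tau^b$ and $\eta_v:=\max_b\log^+|A_{1,b}|_v$.

\begin{lemma} \label{coeff}
The following hold with constants depending only on $F$ and $K$.
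\begin{itemize}
\item[(a)] For $Q\in G(K)$ we have $\log^+|F^nQ|_v\ll(\eta_v+\log^+|Q|_v)\sum_{j=0}^n\delta^j$. Hence $h^+(F^nQ)\ll\delta^nh^+(Q)$ if $\delta>1$.
\item[(b)] If $\delta>1$ and $0\le j\le n$, then $\log^+|A_{n,b}|_v\ll(\delta^{n-j}+jp^b)\,\eta_v$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $A_{m+j,b}=\sum_aA_{m,a}A_{j,b-a}^{(p^a)}$, the power being taken entrywise. Only the terms with $p^a\le\min(p^b,\deg F^m)$ occur. Taking $j=1$, we get by induction
$$
\log^+|A_{n,b}|_v\le\eta_v\sum_{m<n}\min(p^b,\deg F^m).
$$
This gives (a). It also gives the bound $np^b\eta_v$ of~\cite[Lemma~2.1]{dimitrov}. For (b), take $m=n-j$ in the identity, and bound the two factors by $O(\delta^{n-j}\eta_v)$ and $p^a\cdot jp^{b-a}\eta_v$.
\end{proof}

\subsection{The formal group}

\begin{lemma} \label{formal}
After replacing $F$ by an iterate, there are finitely many finite tuples $y_0,y_1,\ldots$ of additive power series over $k$, possibly empty, such that:
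\begin{itemize}
\item $y_s\circ F=y_s^{p^s}$ for $s\ge1$;
\item $y_0\circ F=U(y_0)$ with $U$ an invertible matrix over $k[[\tau]]$;
\item for some $c$, the $p^c$-th powers of the coordinates of $G$ are power series in the $y_s$.
\end{itemize}
The same then holds for every further iterate.
\end{lemma}

\begin{proof}
Let $t$ act on $\widehat M:=k[[\tau]]^d$ through $F$. Fitting's lemma, applied modulo each power of $\tau$, gives $\widehat M=\widehat M_0\oplus\widehat M_+$, with $t$ bijective on $\widehat M_0$ and topologically nilpotent on $\widehat M_+$. Take for $y_0$ a basis of $\widehat M_0$.

Since $t$ is injective with finite-dimensional cokernel, $\widehat M_+$ is free of finite rank over $k[[t]]$. We use the Dieudonn\'e--Manin theorem~\cite[Thm.~2.4.5, App.~B]{laumon}: a finite-dimensional $k((t))$-space with a bijective operator $\tau$, semilinear for the Frobenius of $k$, is spanned by vectors $y$ satisfying equations $\tau^sy=t^my$ with $s\ge1$ and $m\in\Z$.

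Choose a basis of $\widehat M_+[1/t]$ consisting of such vectors, scaled into $\widehat M_+$. Each $m$ is positive, because $\tau$ is topologically nilpotent. Iterating the equations, we may take the same $m$ for all $y$. The $k[[\tau]]$-span of the vectors $t^iy$, $0\le i<m$, is closed and $t$-stable, so it has finite codimension in $\widehat M_+$. These vectors, grouped according to $s$, serve for $F^m$.
\end{proof}

\subsection{The fast part and Frobenius type} \label{types}
The dynamic degree is an isogeny invariant. If $H$ is a connected stable subgroup, the block triangular form of $F$ shows that $\delta(G)=\max(\delta(H),\delta(G/H))$.

Suppose $\delta>1$. The $\ell\in M$ with $\deg\ell F^n=o(\delta^n)$ form a saturated stable submodule. It equals $\Hom(G/G^+,\Ga)$ for a non-zero connected stable subgroup $G^+$, the \emph{fast part} of $G$. By Lemma~\ref{degrees}, $G^+$ is the smallest connected stable subgroup with $\delta(G/G^+)<\delta$, and it does not change when $F$ is iterated. It follows that \emph{every non-zero quotient of $G^+$ by a stable subgroup has dynamic degree $\delta$.}

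For $\beta=p^\nu>1$, we say that $G$ has \emph{Frobenius type $\beta$} if all exponents of $\tau$ occurring in $F^n$ are $\nu n+O(1)$. This property passes to connected stable subgroups, to quotients and to isogenous groups. A non-zero group of Frobenius type $\beta$ has dynamic degree $\beta$.

\begin{lemma} \label{lang}
If $G$ has Frobenius type $p^\nu$ with $\nu\in\Z$, there is an isogeny $u:G\to\Ga^d$ with $uF=\tau^\nu u$.
\end{lemma}

\begin{proof}
The operator $\ell\mapsto\tau^{-\nu}\ell F$ on $k\{\tau,\tau^{-1}\}^d$ is injective and $p^{-\nu}$-linear. By hypothesis, the orbits of the coordinates under it span a finite-dimensional $k$-space. By Lang's theorem this space is spanned by fixed vectors. Choose $d$ of them that are independent over $k\{\tau\}$, and multiply them on the left by a large power of $\tau$.
\end{proof}

\section{The auxiliary construction and the zero estimate} \label{auxiliary}

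In this section and the next we prove Theorem~\ref{uniform}. Write $\delta=p^\mu>1$ and $e:=\deg_\tau F$, and let $x_1,\ldots,x_d$ be the coordinates of $G$.

\subsection{The auxiliary space}
Fix integers $r\ge1$ and $n\ge r/\mu$, and put $m:=\lfloor\mu n\rfloor-r\ge0$. We call
$$
\tau^ax_i\quad(a\ge0)\qquad\text{and}\qquad\tau^{a-m}x_iF^n\quad(a\ge m)
$$
the \emph{generators of weight $p^a$}. Let $W_N\subset M$ be the $k$-span of the generators with $a<N$. Since $F$ commutes with $F^n$,
\begin{equation} \label{nearly}
\tau W_N\subset W_{N+1},\qquad W_NF\subset W_{N+e}.
\end{equation}

For some $i$ we have $\deg_\tau x_iF^n\ge m+r$. If $N\ge m+r$, the corresponding generators with $N-r\le a<N$ have distinct degrees, all at least $N$. Hence $\dim W_N\ge dN+r$.

Let $T_N$ be the largest value of $\ord_\tau$ on $W_N\setminus\{0\}$. Counting linear conditions gives $T_N\ge N+r/d-1$ for $N\ge m+r$. The sequence $T_N-N$ is bounded above, and it is non-decreasing by~\eqref{nearly}. Therefore
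\begin{equation} \label{rho}
T_N=N+\rho\quad\text{for all large $N$},\qquad\text{with }\rho\ge r/d-1.
\end{equation}
Given an integer $s\ge0$, we fix $N$ in this range with $T:=N+\rho\ge s$, and we put $S:=d(s+ed+3)$.

\subsection{The zero estimate}

\begin{lemma} \label{zero}
Let $Q$ be non-special. If $\ell\in W_N$ has $\ord_\tau\ell\ge T-s$ and vanishes at $F^jQ$ for $0\le j<S$, then $\ell=0$.
\end{lemma}

\begin{proof}
Suppose $\ell\ne0$. Let $M'$ be the saturation of the $k\{\tau\}$-module generated by the $\ell F^i$, and let $g\le d$ be its rank. Then $M'=\Hom(G/H,\Ga)$ for a proper connected stable subgroup $H$. The elements $\ell,\ldots,\ell F^{g-1}$ are independent over $k\{\tau\}$ and lie in $M'':=\tau^{T-s}M'$. For any $A$, the elements $\tau^a\ell F^i$ with $a<A$ and $i<g$ therefore span a space $V_A\subset M''$ of dimension $gA$. It vanishes at the points $F^jQ$, $j<S-d$.

By~\ref{special}, the images of these points in $G/H$ are independent over $\F_p$. Choose $\ell'\in M'$ injective on the finite group that the images generate. By Moore's determinant, the elements $\tau^{T-s+a}\ell'$ with $0\le a<S-d$ span a space $V'\subset M''$ of dimension $S-d$, no non-zero member of which vanishes at all these points. Thus $V_A\cap V'=0$.

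For $A$ large, both spaces lie in $W_{N+A+ed}$, by~\eqref{nearly}. Put $u:=A+s+ed+1$. The codimension of $\tau^uM''$ in $M''$ is $gu<gA+S-d$. So $V_A\oplus V'$ has a non-zero element of order at least
$$
T-s+u=(N+A+ed)+\rho+1,
$$
contrary to~\eqref{rho}.
\end{proof}

\section{The determinant and the proof of Theorem~\ref{uniform}} \label{determinant}

Implied constants in this section depend only on $F$ and $K$, unless indicated otherwise.

\subsection{A reduction}
Let $v_0$ be a place at which $F$ is integral, with residue field $\F_{v_0}$. We shall prove that every non-special $Q\in G(K)$ with $Q\equiv0\pmod{v_0}$ satisfies
\begin{equation} \label{goal}
\delta^{-n}h^+(F^nQ)\gg_\varepsilon h^+(Q)^{1-d-\varepsilon}\qquad(n\ge0),
\end{equation}
with a constant independent of $v_0$.

This implies the theorem. Indeed, let $P$ be non-special and integral at $v_0$, and let $b\in\F_p[t]$ be the characteristic polynomial of $F$ on the $\F_p$-space $\F_{v_0}^d$. Then~\eqref{goal} applies to $Q:=b(F)P$, and Lemma~\ref{coeff}(a) gives
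$$
h^+(F^nQ)\ll|\F_{v_0}|^{d\mu}\,h^+(F^nP)\qquad(n\ge0).
$$
For fixed $v_0$ we obtain the second assertion of the theorem. For the first, we can choose $v_0$ with $|\F_{v_0}|\ll h^+(P)$, because $\sum_{|\F_v|\le X}\log|\F_v|\gg X$ for large $X$.

\subsection{The determinant}
Choose a basis of $W_N$ consisting of generators. Form the matrix with one column for each basis element, listing its coefficients of $\tau^bx_i$ for $b<T-s$, and its values at $F^jQ$ for $j<S$. The entries lie in $K$. By Lemma~\ref{zero} the columns are independent. Let $\Delta\ne0$ be a minor involving all the columns.

\subsection{The upper bound}
Apply Lemma~\ref{coeff}(b) with $j=\lceil r/\mu\rceil$, so that $\delta^{n-j}\le p^{m+1}$. It shows that the coefficients of $\tau^b$ in a generator of weight $p^a$ have $\log^+|\cdot|_v\ll(p^a+rp^b)\eta_v$. The values of such a generator at our points have $\log^+|\cdot|_v\le p^a\gamma_v$, where
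$$
\gamma_v:=\sum_{j<S}\big(\log^+|F^jQ|_v+p^{-m}\log^+|F^{n+j}Q|_v\big).
$$
There are at most $2d$ columns for each $a$ and at most $d$ rows for each $b$. Summing geometric series, we find
$$
\log^+|\Delta|_v\ll p^N(\eta_v+\gamma_v)+rp^{T-s}\eta_v.
$$
We sum over $v$ and use Lemma~\ref{coeff}(a):
\begin{equation} \label{upper}
h(\Delta)\ll p^N\delta^S\big(h^+(Q)+p^r\delta^{-n}h^+(F^nQ)\big)+rp^{T-s}.
\end{equation}

\subsection{The lower bound}
All entries of the matrix are integral at $v_0$. There is an $\ell\in W_N$ of order $T$. Since this is a linear condition over $K$, we may take the coordinates of $\ell$ in our basis to lie in $K$ and be integral at $v_0$, with one of them equal to $1$. Replacing the corresponding column by the column of $\ell$ does not change $\Delta$.

In the new column all the listed coefficients vanish. The values satisfy $\ord_{v_0}\ell(F^jQ)\ge p^T$, because $F^jQ\equiv0\pmod{v_0}$. By the product formula,
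\begin{equation} \label{lower}
h(\Delta)\ge\ord_{v_0}(\Delta)\log|\F_{v_0}|\ge p^T\log p.
\end{equation}

\subsection{Comparison}
Choose $s=\log_pr+O(1)$ so that the last term of~\eqref{upper} contributes at most half of~\eqref{lower}. Then $\delta^S\ll r^{d\mu}$. Dividing by $p^N$ and using~\eqref{rho}, we obtain a constant $C=C(F,K)$ such that
$$
p^{r/d}\le Cr^{d\mu}\big(h^+(Q)+p^r\delta^{-n}h^+(F^nQ)\big)\qquad(r\ge1,\ n\ge r/\mu).
$$
Take the least $r$ with $p^{r/d}\ge2Cr^{d\mu}h^+(Q)$. Then $p^r\ll_\varepsilon h^+(Q)^{d+\varepsilon}$ and $\delta^{-n}h^+(F^nQ)\ge p^{-r}h^+(Q)$. This is~\eqref{goal} for $n\ge r/\mu$. It extends to smaller $n$, since $\delta^{-n'}h^+(F^{n'}Q)\ll\delta^{-n}h^+(F^nQ)$ for $n'\ge n$ by Lemma~\ref{coeff}(a). \proofend

\section{Invariant subvarieties} \label{subvar}

An irreducible subvariety $Z\subset G$ is \emph{quasi-stable} if $F(Z)+c=Z$ for some $c\in G(k)$. Let $\langle Z\rangle$ be the group generated by $Z-Z$, and let $\Stab Z$ be the reduced group of translations preserving $Z$. Both are $F$-stable algebraic subgroups, and $\langle Z\rangle$ is connected. If $x$ is a generic point of $Z$, the rule $\sigma x=Fx+c$ defines a $k$-endomorphism of $k(x)$. We extend it to an automorphism $\sigma$ of the algebraic closure.

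\subsection{Two preliminary lemmas}

\begin{lemma} \label{ongen}
If $\dim Z>0$, then $\deg\sigma^nx\asymp\delta(\langle Z\rangle)^n$.
\end{lemma}

\begin{proof}
After a translation we may assume $0\in Z$ and $G=\langle Z\rangle$. The point $\sigma^nx-F^nx$ is constant, so the upper bound follows from Lemma~\ref{degrees}. The sum of sufficiently many independent generic points $x_i$ of $Z$ is generic in $G$. Computing degrees in the field that they generate, we get $\deg F^n\ll\deg F^n(\sum x_i)\le\sum\deg F^nx_i\ll\deg\sigma^nx$.
\end{proof}

Let $\Omega\supset k$ be an algebraically closed field with a $k$-automorphism $\sigma$, and let $q>1$ be an integral power of $p$. Put
$$
\cF:=\{f\in\Omega:\ \sigma f=f^q\}.
$$
This is a perfect field. For a variety $V$ over $\Omega$, write $V^{(q)}$ for the result of raising the coefficients of its equations to the $q$-th power. If $\sigma V=V^{(q)}$, then the reduced Gr\"obner basis of $V$ has coefficients in $\cF$.

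\begin{lemma} \label{shape}
Let $E\supset k$ be an algebraically closed subfield of $\Omega$ with $\sigma E=E$ and $E\cap\cF\subset k$. Let $x\in G(\Omega)$ satisfy $\sigma x-Fx\in G(k)$, and let $V$ be the locus of $x$ over $E$. Suppose $V-x$ is defined over $\overline{k(\cF)}$. Then $V=V_0+w$, where $V_0\ni0$ is a quasi-stable variety over $k$, $w\in G(E)$, and $\sigma w-Fw$ is congruent to a $k$-point modulo $\Stab V_0$.
\end{lemma}

\begin{proof}
The locus $Y$ over $E$ of a tuple from $\cF$ satisfies $\sigma Y=Y^{(q)}$, so it is defined over $E\cap\cF\subset k$. Hence $k(\cF)$ and $E$ are algebraically independent over $k$.

Thus $V-x$ is a member of a family over an irreducible $k$-variety, at a parameter that is generic over $E$. The parameters at which the member is a translate of $V$ form a constructible set over $E$. This set contains a dense open set, and therefore a $k$-point. So $V=V_0+w$ with $V_0$ over $k$ and $w\in G(E)$, and we may arrange that $0\in V_0$.

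Finally, $\sigma V=F(V)+c$ with $c=\sigma x-Fx$. This reads $F(V_0)=V_0+(\sigma w-Fw-c)$. The vectors translating $V_0$ to $F(V_0)$ form a coset of $\Stab V_0$ defined over $k$, and the remaining claims follow.
\end{proof}

\subsection{Separation of the slopes}
Let $Z$ be quasi-stable with generic point $x$, and take $\Omega=\overline{k(x)}$. Assume $\delta(G)\le q$, and put
$$
\cS:=\{f\in\Omega:\ \deg\sigma^nf=o(q^n)\}.
$$
If $f$ is algebraic over the field generated by a tuple $\mathbf f$, then $\deg\sigma^nf\ll\deg\sigma^n\mathbf f$, as one sees by applying $\sigma^n$ to an equation for $f$. Hence $\cS$ is an algebraically closed field, and $\deg\sigma^nf\ll q^n$ for every $f\in\Omega$. Clearly $\sigma\cS=\cS$ and $\cS\cap\cF\subset k$.

\begin{lemma} \label{product}
If $\Stab Z=0$ and $F$ is as in Lemma~\ref{formal}, then the coordinates of $x$ lie in the compositum $\cS\cF$.
\end{lemma}

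\begin{proof}
The variety $X:=Z-x$ over $\Omega$ is smooth at $0$, and $F(X)=\sigma X$. Let $A\cong\Omega[[\xi]]$ be its complete local ring at $0$, where $\xi$ is a tuple of variables, and let $v$ be the order of vanishing on $A$. The rule $f\mapsto f^\sigma\circ F$ induces a local ring endomorphism $\Phi$ of $A$.

Let $Y_s$ be tuples of variables. Let $I_s$ be the kernel of the map $\Omega[[Y_s]]\to A$, $Y_s\mapsto y_s$, and let $A_s\subset A$ be its image. Define automorphisms $\rho_s$ of $\Omega[[Y_s]]$ as follows: $\rho_0f:=f^\sigma\circ U$, and for $s\ge1$ the map $\rho_s$ acts on the coefficients by $a\mapsto(\sigma a)^{1/p^s}$. Then
$$
\Phi(f(y_s))=\big((\rho_sf)(y_s)\big)^{p^s}.
$$
So $\rho_sI_s\subset I_s$, and equality holds because the ring is noetherian. Thus $\rho_s$ is an automorphism of $A_s$, and $\Phi^ne=(\rho_s^ne)^{p^{sn}}$ for $e\in A_s$.

Put $B_s:=\Omega[[Y_0,\ldots,Y_s]]/(I_0,\ldots,I_s)$ and $B_{-1}:=\Omega$, and let $\iota:B_s\to A$ be the natural map.

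\smallskip
{\it Claim. For each finite-dimensional $\Omega$-subspace $W\subset B_s$ there is a $b$ such that $v(\Phi^n\iota f)\le b\,p^{sn}$ for all large $n$ and all non-zero $f\in W$. In particular, $\iota$ is injective.}
\smallskip

This is trivial for $s=-1$. Let $s\ge0$, and let $\fm$ be the maximal ideal of $A_s$. For any ideal $J$ of finite colength in $A_s$ we have $B_s/JB_s=B_{s-1}\otimes_\Omega A_s/J$. Choose $a$ with $W\cap\fm^aB_s=0$. By Chevalley's lemma, choose $b\ge1$ with $\{e\in A_s:v(e)\ge b\}\subset\fm^a$. Choose a finite-dimensional $W'\subset B_{s-1}$ such that the image of $W$ modulo $\fm^b$ lies in $W'\otimes A_s/\fm^b$.

Given $n$, put $q_n:=p^{sn}$ and $J:=\{e\in A_s:v(\rho_s^ne)\ge b\}$. Then $\fm^b\subset J\subset\fm^a$. Choose $e_j\in A_s$ representing a basis of $A_s/J$ such that the initial forms $\epsilon_j\in\Omega[\xi]$ of the $\rho_s^ne_j$ are linearly independent, of degrees less than $b$. A non-zero $f\in W$ is congruent modulo $JB_s$ to $\sum f_je_j$, with $f_j\in W'$ not all zero. Hence
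$$
\Phi^n\iota f=\sum_j(\Phi^n\iota f_j)\,(\rho_s^ne_j)^{q_n}+(\text{terms of order}\ge bq_n).
$$
By induction, for $n$ large, the initial forms $g_j$ of the non-zero $\Phi^n\iota f_j$ have degree less than $q_n$. The monomials of degree less than $q_n$ are linearly independent over $\Omega[\xi^{q_n}]$. So the forms $g_j\epsilon_j^{q_n}$ are linearly independent over $\Omega$, and they cannot cancel. Their degrees are less than $bq_n$, which proves the Claim.

\smallskip
By the Claim, the $I_s$ generate the kernel of $\Omega[[Y_0,Y_1,\ldots]]\to A$. By the last property in Lemma~\ref{formal}, this kernel determines which polynomials vanish on $X$. So a $k$-automorphism $\gamma$ of $\Omega$ that fixes every $I_s$ satisfies $Z-\gamma x=Z-x$, whence $\gamma x=x$. The field $\cS\cF$ is perfect. It therefore suffices to show that it contains every ratio $f$ of Pl\"ucker coordinates of the image of $I_s$ in $\Omega[Y_s]/(Y_s)^j$, for all $s$ and $j$.

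We use $\rho_sI_s=I_s$. For $s=0$ it shows that $\sigma$ acts on the Pl\"ucker point by a projective linear map over $k$. Then $\deg\sigma^nf$ is bounded and $f\in\cS$. For $s\ge1$ it gives $\sigma f=f^{p^s}$. Then $f\in\cS$ if $p^s<q$, and $f\in\cF$ if $p^s=q$. If $p^s>q$, the bound $\deg\sigma^nf\ll q^n$ forces $f\in k$.
\end{proof}

\subsection{The splitting}

\begin{prop} \label{split}
Let $Z$ be quasi-stable with $\Stab Z=0$, and let $\beta>1$ be a rational power of $p$ with $\delta(G)\le\beta$. After replacing $(F,\beta)$ by some $(F^m,\beta^m)$, we have $Z=Z_1+Z_2$, where $Z_1$ and $Z_2\ni0$ are quasi-stable, $G_1:=\langle Z_1\rangle$ has dynamic degree less than $\beta$, and $G_2:=\langle Z_2\rangle$ has Frobenius type $\beta$. The group $G_1\cap G_2$ is finite.
\end{prop}

\begin{proof}
We may assume that $\beta=q=p^\nu$ with $\nu\in\Z$, and that Lemma~\ref{product} applies. Then $x\in G(\cS(\phi))$ for a finite tuple $\phi$ from $\cF$. The coordinates of $\sigma^nx$, and hence those of $F^nx$, lie in $\cS(\phi^{q^n})=\cS(\phi)^{q^n}$.

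Let $V$ be the locus of $x$ over $\cS$. Viewed over $\Omega$, it has the following property: it is dominated by an irreducible variety on which, for every $n$, the coordinates of $F^n$ are $q^n$-th powers of rational functions. This property is preserved by translations, by $k$-automorphisms of $\Omega$, and by closures of sums.

Let $H$ be the group generated by all conjugates of $V-x$ under $\mathrm{Aut}(\Omega/k)$. It is a connected algebraic group defined over $k$, and it is the sum of finitely many of these conjugates. It is $F$-stable, because $F(V-x)=\sigma(V-x)$. So $H$ has the property above. The purely inseparable closure of $\Omega(H)$ in a finitely generated extension is finite over $\Omega(H)$, and hence $\ord_\tau(F^n|_H)\ge\nu n-O(1)$. Since $\delta(H)\le q$, the group $H$ has Frobenius type $q$.

Let $u$ be the isogeny of Lemma~\ref{lang} for $H$. Then $\sigma(u(V-x))=u(V-x)^{(q)}$, so $u(V-x)$ is defined over $\cF$, and $V-x$ is defined over $\overline{k(\cF)}$. Lemma~\ref{shape} gives $V=Z_2+w$ with $0\in Z_2\subset H$ and $w\in G(\cS)$.

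Let $Z_1$ be the locus of $w$ over $k$. Then $Z$ is the closure of $Z_1+Z_2$. Hence $\Stab Z_2=0$, so $\sigma w-Fw\in G(k)$ and $Z_1$ is quasi-stable. As $w\in G(\cS)$, Lemma~\ref{ongen} gives $\delta(G_1)<q$. The group $G_2\subset H$ has Frobenius type $q$. It follows that $G_1\cap G_2$ is finite. So the addition map $G_1\times G_2\to G$ is finite, and $Z_1+Z_2$ is closed.
\end{proof}

\begin{lemma} \label{fibres}
If $Z$ is quasi-stable, $\langle Z\rangle=G$ and $\delta>1$, then all non-empty fibres of $Z\to G/G^+$ have the same dimension.
\end{lemma}

\begin{proof}
Let $\pi:G\to G/\Stab Z$ be the projection, and apply Proposition~\ref{split} to $\pi(Z)$ with $\beta=\delta$. Then $\pi(G)=G_1+G_2$. The quotient $\pi(G)/G_2$ has dynamic degree less than $\delta$, so $\pi(G^+)\subset G_2$. The group $G_2/\pi(G^+)$ has both Frobenius type $\delta$ and smaller dynamic degree, so $\pi(G^+)=G_2$.

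For $z\in Z$, the set $\pi(Z)\cap(\pi z+G_2)$ is a finite union of translates of $Z_2$. The fibre through $z$ is its preimage under the surjection $z+G^+\to\pi z+G_2$.
\end{proof}

\section{Invariant subfields} \label{subfields}

Let $L/k$ be a finitely generated field with a $k$-endomorphism $\sigma$. An \emph{additive system of degree $\beta$} is a point $w\in\Ga^e(L)$, $e\ge1$, such that no non-zero additive polynomial in $w$ lies in $k$, and
$$
\sigma^mw=F'w+c
$$
for some $m\ge1$, some $c\in k^e$, and some additive map $F'$ of dynamic degree $\beta^m$. Then $F'$ is surjective, and the locus $Y$ of $w$ is quasi-stable with $\langle Y\rangle=\Ga^e$.

\begin{prop} \label{factor}
Let $x\in G(L)$ be an additive system of degree $\beta>1$, and let $\bar x$ be its image in $G/G^+$. Let $E$ be a subfield of $L$ which is algebraically closed in $L$, is stable under a power of $\sigma$, and satisfies $k(\bar x)\subset E\subset\overline{k(x)}$. Then either $E$ is algebraic over $k(\bar x)$, or $E$ contains an additive system of degree $\beta$.
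\end{prop}

The system found in $E$ need not consist of additive functions of $x$. For example, if $F(u,y,z)=(\theta u,\,y^p+u,\,z^p)$ with $\theta\in K^\times$, then $(u,\,y+z^{p+1})$ is an additive system.

\begin{proof}
Suppose that $E$ contains no additive system of degree $\beta$. We are free at every stage to replace $\sigma$ by a power. So assume that $\sigma E\subset E$, that $\sigma x=Fx+c$, and that $\beta=q$ is an integral power of $p$. Extend $\sigma$ to $\Omega:=\bar L$. Then $\sigma\bar E=\bar E$, by comparison of transcendence degrees. Let $Z$ and $V$ be the loci of $x$ over $k$ and over $\bar E$. Since $\bar x$ has coordinates in $E$, we have $V-x\subset G^+$.

\smallskip
{\it Step 1: $\bar E\cap\cF\subset k$.} Let $f\in\bar E\cap\cF$, and let $g$ be its minimal polynomial over the perfect closure of $E$. Then $g^{(q)}$ is the minimal polynomial of $f^q$. The monic polynomial $g^\sigma$ has the same degree and also vanishes at $f^q$. So $g^\sigma=g^{(q)}$, and each coefficient of $g$ has a $p$-power in $E\cap\cF$. A non-constant element of $E\cap\cF$ would be an additive system of degree $q$. Hence $f\in k$.

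\smallskip
{\it Step 2: $V-x$ is defined over $\overline{k(\cF)}$.} Let $z$ be a generic point of $V-x$ over $\Omega$, and let $R\subset G\times G^+$ be the locus of $(x,z)$ over $k$. Since $F(V-x)=\sigma(V-x)$, we can extend $\sigma$ by $\sigma z=Fz$. So $R$ is quasi-stable. The variety $V-x$ is a component of the generic fibre $R_x$ of $R\to Z$.

Since $R\supset Z\times0$, we have $\langle R\rangle=G\times H$, where $H\subset G^+$ is the smallest $k$-subgroup containing $V-x$. The group $H$ is connected and stable. The image of $V$ in $G/H$ is a single point, so the image of $x$ has coordinates in $\bar E\cap L=E$. Our assumption gives $\delta(G/H)<q$. Therefore $H=G^+$.

Let $\pi$ be the projection from $G\times G^+$ onto its quotient $\widetilde G$ by $\Stab R$. By Proposition~\ref{split} we may write $\pi(R)=R_1+R_2$ and $\widetilde G=G_1+G_2$, where $G_i=\langle R_i\rangle$ and $R_2\subset G_2$. As $\delta(\widetilde G/G_2)<q$, we have $\pi(0\times G^+)\subset G_2$ by~\ref{types}. Write $\pi(x,0)=a_1+a_2$ with $a_i\in R_i(\Omega)$. Then
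$$
R_x=\big\{z'\in G^+:\ a_2+\pi(0,z')\in R_2+\big((R_1-a_1)\cap G_2\big)\big\}.
$$
The set $(R_1-a_1)\cap G_2$ lies in the finite group $G_1\cap G_2$, so it consists of $k$-points. Hence $R_x$ and its components are defined over $\overline{k(a_2)}$.

The point $a_2$ is algebraic over its image in $\widetilde G/G_1$, and this image differs from the image of $\pi(x,0)$ by a $k$-point. The group $\widetilde G/G_1$ has Frobenius type $q$. By Lemma~\ref{lang}, $a_2$ is thus algebraic over elements $f$ with $\sigma f-f^q\in k$. Each such $f$ lies in $\cF+k$. This completes Step~2.

\smallskip
{\it Step 3.} By Lemma~\ref{shape}, $V=V_0+w$ with $0\in V_0$ and $\langle V_0\rangle=H=G^+$. Put $S:=\Stab V_0\subset G^+$, let $w'$ be the image of $w$ in $G/S$, and let $Y$ be the locus of $w'$ over $k$. Then $\sigma w'-Fw'$ is a $k$-point.

Since $E$ is algebraically closed in $L$, the variety $V$ is invariant under $\mathrm{Aut}(\bar E/E)$. It determines $w'$, so $w'$ is purely inseparable over $E$. Translate $w'$ into $\langle Y\rangle$ by a $k$-point, and raise its coordinates there to a large $p$-power. Unless $Y$ is a point, this produces an additive system in $E$ of degree $\delta(\langle Y\rangle)$. In either case $\delta(\langle Y\rangle)<q$.

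On the other hand, apply Proposition~\ref{split} to $V_0/S$. This variety generates $G^+/S$, which has no non-zero quotient of dynamic degree less than $q$. So $G^+/S$ has Frobenius type $q$, and it meets $\langle Y\rangle$ in a finite group. Hence $w'$ is algebraic over its image in $G/G^+$, which is $\bar x$. It follows that $V$ is defined over $\overline{k(\bar x)}$, so
$$
\trdeg(x/k(\bar x))\le\dim V=\trdeg(x/E).
$$
As $k(\bar x)\subset E\subset\overline{k(x)}$, the field $E$ is algebraic over $k(\bar x)$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{main}} \label{conclusion}

\subsection{The tower of quotients}
Let $L:=k(Z)$ and $\sigma f:=f\circ F$. The map $F$ is surjective on $G_0:=\langle Z\rangle$. Subtracting a point of $Z(k)$ from the generic point of $Z$ gives an additive system $x_0\in G_0(L)$ with $k(x_0)=L$. As long as $\delta(G_i)>1$, put $G_{i+1}:=G_i/G_i^+$, and let $x_{i+1}$ be the image of $x_i$. The dimensions decrease, so the process stops.

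Take the largest $i$ such that $\lambda$ is algebraic over $k(x_i)$. Put $x:=x_i$ and $\beta:=\delta(G_i)$, and let $L'$ be the algebraic closure of $k(x)$ in $L$. We prove the theorem with $\delta_\lambda=\beta$, which has the required form by Lemma~\ref{degrees}. If $\beta>1$, then $\lambda$ is transcendental over $k(\bar x)$, where $\bar x:=x_{i+1}$. Proposition~\ref{factor} then gives:
\begin{equation} \label{key}
\parbox{0.82\textwidth}{every subfield of $L'$ that contains $k(\bar x,\lambda)$, is algebraically closed in $L$, and is stable under a power of $\sigma$ contains an additive system of degree $\beta$.}
\end{equation}

\subsection{The degrees}
Lemma~\ref{ongen} gives $\deg\sigma^n\lambda\ll\deg\sigma^nx\ll\beta^n$. If $\beta=1$, the reverse bound is trivial. Suppose that $\beta>1$ and that $\deg\sigma^n\lambda=o(\beta^n)$ along an infinite sequence of $n$.

The elements $f\in L'$ with $\deg\sigma^nf=o(\beta^n)$ along this sequence form a field. It is algebraically closed in $L$ and contains $k(\bar x,\lambda)$. It is $\sigma$-stable, because $\deg\sigma f\asymp\deg f$ on $L$. By~\eqref{key} it contains an additive system $w$ of degree $\beta$. But Lemma~\ref{ongen} gives $\deg\sigma^nw\gg\beta^n$, first for the multiples $n$ of some $m$, and hence for all $n$. This contradiction proves (a).

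\subsection{The upper bound}
Put $P_n:=F^nP$. We have $x(P_n)=x(P)+\sum_{j<n}F^jQ$ with $Q=x(P_1)-x(P)$. By Lemma~\ref{coeff}(a) and the ultrametric inequality,
\begin{equation} \label{affine}
h^+(x(P_n))\ll\sum_{j=0}^n\beta^j.
\end{equation}

Regard $x$ as a morphism $Z\to G_i$. By Lemma~\ref{fibres}, applied at each step of the tower, its fibres have dimension at most $r:=\dim Z-\trdeg k(x)/k$. Let $Z^\circ$ be the open set where $\lambda$ is regular. Every component of a fibre of $(x,\lambda)$ on $Z^\circ$ has dimension at least $r$, so it is a component of a fibre of $x|_{Z^\circ}$. Thus $\lambda$ takes finitely many values on each fibre of $x|_{Z^\circ}$, and it remains algebraic over $k(x)$ on every irreducible subvariety of $Z^\circ$. Noetherian induction gives $h(\lambda(z))\ll h^+(x(z))$ for all $z\in Z^\circ(k)$. With~\eqref{affine}, this is the upper bound in (b).

\subsection{The lower bound}
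We use two results of Bell, Ghioca and Tucker \cite[Thm.~1.4, Cor.~2.2]{bgt}.
\begin{itemize}
\item For a continuous self-map of a noetherian space, the times at which an orbit visits a closed set form a finite union of arithmetic progressions together with a set of density zero.
\item If a set $A$ of integers has density at least $\omega>0$, then $A\cap(A-m)$ has density at least $\omega^3/24$ for some $1\le m<2/\omega$.
\end{itemize}
Since $Z$ is irreducible and $F$ is dominant on it, the points $P_n$ with $n$ in any infinite progression are dense in $Z$. So the orbit visits each proper closed subset with density zero.

If $\beta=1$, we are done. Indeed, the values $\lambda(P_n)$ lie in a fixed global field. Their heights are bounded below by a positive constant unless they lie in its finite field of constants, and that happens with density zero.

Let $\beta>1$. For a finite tuple $\mathbf f$ from $L'$, put
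$$
A(\mathbf f,c):=\{n:\ \mathbf f\text{ is regular at }P_n\text{ and }h(\mathbf f(P_n))\le c\beta^n\}.
$$
Let $\omega(\mathbf f)$ be the infimum over $c>0$ of the density of $A(\mathbf f,c)$. By (a), we have to show that $\omega(\lambda)=0$. If $\mathbf g$ is algebraic over $k(\mathbf f)$, then $h(\mathbf g(z))\ll h^+(\mathbf f(z))$ outside a proper closed subset of $Z$. Hence
\begin{equation} \label{monotone}
\omega(\mathbf g)\ge\omega(\mathbf f).
\end{equation}

Suppose $\omega(\lambda)>0$. The analog of~\eqref{affine} for $\bar x$ gives $h(\bar x(P_n))=o(\beta^n)$, so $\omega(\bar x,\lambda)>0$. Among the tuples $\mathbf f$ that extend $(\bar x,\lambda)$ and have $\omega(\mathbf f)>0$, choose one of maximal transcendence degree. Let $E$ be the algebraic closure of $k(\mathbf f)$ in $L$.

Apply the second quoted result to the sets $A(\mathbf f,c)$ with $\omega=\omega(\mathbf f)$. There are only finitely many possible $m$, so one of them works for arbitrarily small $c$. For this $m$ we get $\omega(\mathbf f,\sigma^m\mathbf f)>0$. By maximality $\sigma^m\mathbf f$ has entries in $E$, so $\sigma^mE\subset E$. By~\eqref{key}, $E$ contains an additive system $w$ of degree $\beta$, and by~\eqref{monotone},
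\begin{equation} \label{slow}
\omega(w)>0.
\end{equation}

Write $\sigma^lw=g(w)$, where $g=F'+c'$ and $F'$ is additive of dynamic degree $\beta^l$. Fix $a$ such that $w$ is regular at $P_a$, and put $w_0:=w(P_a)$. Then $w(P_{a+ln})=g^n(w_0)$ whenever $w$ is regular at $P_{a+ln}$. The point $Q:=g(w_0)-w_0$ satisfies
$$
F'^{\,n}Q=g^{n+1}(w_0)-g^n(w_0).
$$
If an additive polynomial $\ell$ vanishes on the $F'$-orbit of $Q$, then $\ell(w)$ is constant on a dense subset of $Z$, and so $\ell=0$. Thus $Q$ is non-special for $F'$. Theorem~\ref{uniform}, over a finite extension of $K$, gives
$$
\beta^{ln}\ll h^+(F'^{\,n}Q)\ll h^+(g^n(w_0)).
$$
We can choose $a$ in every residue class modulo $l$. Hence $h^+(w(P_n))\gg\beta^n$ for all large $n$ at which the value is defined. This contradicts~\eqref{slow}. \proofend

\section{Complements} \label{complements}

In the examples below, $K=\F_p(\theta)$.

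\subsection{Proof of Corollary~\ref{verdict}}
(1) Apply Lemma~\ref{degrees}, and Theorem~\ref{main}(a) with $Z=\Ga^d$. The statement also holds for non-surjective $F$, as long as the iterates in question are defined and non-constant: take $Z=F^d(\Ga^d)$ and compare degrees as in~\ref{notat}.

(2) The saturation of the module generated by the $\lambda F^i$ is $\Hom(G',\Ga)$ for a quotient $G'$ of $\Ga^d$, of dimension $g\ge1$. The map $(\lambda,\ldots,\lambda F^{g-1})$ is an isogeny on $G'$. So the image $P'$ of $P$ in $G'$ satisfies
$$
h^+(F^nP')\ll\max_{i<d}h^+(\lambda(F^{n+i}P)),
$$
while $\deg\lambda F^n\ll\delta(G')^n$. The point $P'$ is non-special. If $\delta(G')>1$, apply Theorem~\ref{uniform}. If $\delta(G')=1$, note that $h(F^nP')\to\infty$ by Northcott's theorem. The matching upper bounds on arithmetic degrees come from Lemma~\ref{coeff}(a), since $\delta(G')=\delta_\lambda$ by the isogeny. Taking the coordinates for $\lambda$ gives $\alpha(P)=\delta$.

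(3) If the orbit is dense, apply Theorem~\ref{main}. If it is not, a non-zero polynomial vanishing on it violates (ii). For an example, take $F=\tau$ on $\Ga^2$ and $P=(\theta,\theta^{p+1})$. The orbit is dense in the curve $y=x^{p+1}$, on which no non-zero additive polynomial vanishes. So $P$ is non-special. Yet $\lambda=y-x^{p+1}+\theta$ has $\alpha_\lambda(P)=1$, and $\delta_\lambda=p$ on $\Ga^2$.

(4) We show that the orbit is dense in $G=\Ga^d$. Choose $a$ and $m$ such that the $F^m$-orbit of $F^aP$ is dense in an irreducible $Z$ with $F^m(Z)=Z$. The point $F^aP$ is non-special for $F^m$, and $(F^m-1)F^aP\in\langle Z\rangle$. Hence $\langle Z\rangle=G$.

Suppose $Z\ne G$, so that $G':=G/\Stab Z$ is non-zero. If $\delta(G')=1$, a coordinate of $G'$ is an $\ell$ with $\deg\ell F^n$ bounded. If $\delta(G')>1$, apply Proposition~\ref{split} to the image of $Z$, with $\beta=\delta(G')$. The quotient $G'/G_1$ is non-zero and of Frobenius type, so Lemma~\ref{lang} gives $\ell\ne0$ with $\ell F^{m'}=\tau^s\ell$. Both cases are excluded by hypothesis.

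For an abelian $t$-module, $M$ is finitely generated over $k[t]$. If $\deg\ell F^n$ were bounded, the elements $\tau^j\ell$ would span an infinite-dimensional space of $k[t]$-torsion, which is impossible. In generic characteristic the differential of $F$ is invertible, so $\ord_\tau\ell F^m=\ord_\tau\ell$. This rules out $\ell F^m=\tau^s\ell$. \proofend

\medskip
The iterates in (4) are needed. The map
$$
F(x_1,\ldots,x_p)=(x_2,\ldots,x_p,\ \theta^px_1+x_1^p)
$$
defines an abelian $t$-module of generic characteristic. A non-preperiodic point $(a,0,\ldots,0)$ is non-special, but its orbit lies in the union of the coordinate axes.

\subsection{The exceptional set} \label{exceptional}
Let $F(x,y)=(x^p,\,y+y^p)$, $P=(\theta,\theta)$ and $\lambda=y-x$. Then $\deg(\lambda\circ F^n)=p^n$ and $\lambda(F^nP)=((1+\tau)^n-\tau^n)\theta$. If $p^a$ exactly divides $n$, this gives
$$
h(\lambda(F^nP))=p^{\,n-p^a}h(\theta).
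$$
So for every $c>0$, inequality~\eqref{mainineq} fails on an arithmetic progression.

The orbit is nevertheless dense in $\Ga^2$. Taking $n=p^a$ shows that its closure contains the line $y=x+\theta$, and hence the image of this line under every $F^j$. These curves are distinct, since $y$ has separable degree $p^j$ on the $j$-th one.

\subsection{The exponent in Theorem~\ref{uniform}} \label{exponent}
Let $d\ge2$, and consider the automorphism
$$
F(x_1,\ldots,x_d)=(x_2,\ldots,x_d,\ x_1+x_d^p).
$$
It is the companion matrix of $t^d-\tau t^{d-1}-1$. The proof of Lemma~\ref{degrees} shows that $F$ and $F^{-1}$ have dynamic degrees $p$ and $p^{1/(d-1)}$.

The point $P=(\theta^{1+p},\theta^{1+2p},\ldots,\theta^{1+dp})$ is non-special. Indeed, the closure of $\F_p[F]P$ is stable under $F^{\pm1}$, hence under $\tau=F-F^{1-d}$, so it is a subgroup defined over $\F_p$. But no non-zero additive polynomial over $\F_p$ vanishes at $P$.

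The points $Q_n:=F^{-n}P$ are therefore non-special. They are integral at all finite places, and they satisfy $h^+(Q_n)\ll p^{n/(d-1)}$ and $F^nQ_n=P$. The inequality $h^+(F^nQ_n)\ge c\,h^+(Q_n)^{-\kappa}p^n$ thus forces $\kappa\ge d-1$.

\end{document}
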